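\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Sect}{Sect}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short construction of the $\D$- and $\HH$-calculi]{A short construction of the $\D$- and $\HH$-calculi for sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batty, Gomilko and Tomilov characterized sectorial operators by the existence of two bounded functional calculi, the $\D$-calculus and the $\HH$-calculus. We give short proofs of their theorems, including uniqueness, the integral formulas and the norm-estimates. Both calculi are obtained as the operator norm limit of the Riesz--Dunford calculi of the bounded invertible operators $(A+\ep)(1+\ep A)^{-1}$. The product rule is then automatic, and the construction needs no density theorem and no compatibility with the Hille--Phillips or Besov calculi.
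\end{abstract}


\maketitle

\section{Introduction}

The holomorphic functional calculus of a sectorial operator $A$ (see \cite{HaaseB}) may assign an unbounded operator to a bounded function. It is therefore useful to have function algebras on which it is always bounded. For negative generators of bounded holomorphic semigroups, the Hille--Phillips algebra is one example, and the algebra of analytic Besov functions studied in \cite{Vitse} and \cite{BGTB} is a larger one. In \cite{BGT}, Batty, Gomilko and Tomilov introduced two further classes of functions, and they proved that the corresponding calculi characterize sectoriality. The aim of this paper is to give simpler proofs of those results.

We begin with the statements; standard notation is collected in Section \ref{prelims}. For $s>-1$, the space $\D_s$ consists of the holomorphic functions $f$ on $\C_+$ for which
\begin{equation}\label{norm}
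\|f\|_{\D_{s,0}}:=\int_{\C_+}\frac{(\Re w)^s|f'(w)|}{|w|^{s+1}}\,dS(w)
=\int_{-\pi/2}^{\pi/2}\cos^s\varphi\int_0^\infty|f'(\rho e^{i\varphi})|\,d\rho\,d\varphi
\end{equation}
is finite. Such a function has a limit $f(\infty)$ in proper subsectors of $\C_+$, and $\|f\|_{\D_s}:=|f(\infty)|+\|f\|_{\D_{s,0}}$. The spaces $\D_s$ increase with $s$, and their union $\D_\infty$ is an algebra. We write $r_\la(z)=(\la+z)^{-1}$. The main theorem is the following \cite[Theorem 1.1]{BGT}.

\begin{thm}\label{thmD}
For a closed, densely defined operator $A$ on a Banach space $X$ with $\sigma(A)\subset\overline\C_+$, the conditions below are equivalent.
\begin{enumerate}[\rm(i)]
\item $A\in\Sect(\pi/2-)$.
\item Some algebra homomorphism $\Psi_A:\D_\infty\to L(X)$ is bounded on every $\D_s$, $s>-1$, and maps $r_\la$ to $(\la+A)^{-1}$ for all $\la\in\C_+$.
\end{enumerate}
In that case there is only one such homomorphism. For $s>-1$ and $f\in\D_s$,
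\begin{equation}\label{formD}
\Psi_A(f)=f(\infty)-\frac{2^s}{\pi}\int_0^\infty\alpha^s\int_{-\infty}^\infty f'(\alpha+i\beta)(A+\alpha-i\beta)^{-(s+1)}\,d\beta\,d\alpha,
\end{equation}
and $\|\Psi_A(f)\|\le|f(\infty)|+2^s\pi^{-1}M_A^{\lceil s+1\rceil}\|f\|_{\D_{s,0}}$.
\end{thm}

The second calculus takes account of the angle. For $\psi\in(0,\pi)$, the Hardy--Sobolev algebra $\HH_\psi$ consists of the holomorphic functions $f$ on $\Sigma_\psi$ with
\[
\|f'\|_{H^1(\Sigma_\psi)}:=\sup_{|\varphi|<\psi}\int_0^\infty\bigl(|f'(te^{i\varphi})|+|f'(te^{-i\varphi})|\bigr)\,dt<\infty,
\]
and its norm is $\|f\|_{\HH_\psi}:=\sup_{\Sigma_\psi}|f|+\|f'\|_{H^1(\Sigma_\psi)}$. We put $\gamma=\pi/(2\psi)$ and $f_{1/\gamma}(z)=f(z^{1/\gamma})$, $z\in\C_+$. The next two results are \cite[Theorems 1.2 and 1.3]{BGT}.

\begin{thm}\label{thmH}
For $\theta\in[0,\pi)$ and a closed, densely defined operator $A$ on $X$ with $\sigma(A)\subset\overline\Sigma_\theta$, the conditions below are equivalent.
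\begin{enumerate}[\rm(i)]
\item $A\in\Sect(\theta)$.
\item Whenever $\theta<\psi<\pi$, some bounded algebra homomorphism $\Upsilon_A:\HH_\psi\to L(X)$ maps $r_\la$ to $(\la+A)^{-1}$ for all $\la\in\Sigma_{\pi-\psi}$.
\end{enumerate}
In that case there is only one such homomorphism for each $\psi$, namely
\begin{equation}\label{formH}
\Upsilon_A(f)=f(\infty)-\frac1\pi\int_0^\infty\int_{-\infty}^\infty f_{1/\gamma}'(\alpha+i\beta)(A^\gamma+\alpha-i\beta)^{-1}\,d\beta\,d\alpha.
\end{equation}
\end{thm}

\begin{thm}\label{thmA}
Suppose that $A\in\Sect(\theta)$, $\theta<\psi<\pi$ and $f\in\HH_\psi$. Put $f_\psi(t)=\frac12\bigl(f(te^{i\psi})+f(te^{-i\psi})\bigr)$ for $t>0$. Then
\[
\Upsilon_A(f)=f(\infty)-\frac2\pi\int_0^\infty f_\psi'(t)\arccot(A^\gamma/t^\gamma)\,dt,
\]
with convergence in operator norm, and
\[
\|\Upsilon_A(f)\|\le|f(\infty)|+M_\psi(A)\|f_\psi'\|_{L^1(0,\infty)}\le M_\psi(A)\|f\|_{\HH_\psi}.
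\]
\end{thm}

The right-hand side of \eqref{formD} is easy to estimate. The work lies in showing that it is independent of $s$, that it reproduces resolvents, and that it is multiplicative. In \cite{BGT}, a sharp estimate for the $\D_s$-norms of the kernels leads to the density of the Hille--Phillips algebra in $\D_s$ for $s>0$. The formula is compared with the holomorphic calculus, first for injective operators and then in general by a limit, and next with the Besov and Hille--Phillips calculi. The product rule is finally transferred from the Hille--Phillips calculus. We know of no other proof. The calculi are surveyed in \cite{BGTS}, and a Hardy--Sobolev calculus for Ritt operators has recently been constructed in \cite{BoGT}.

We start instead from a map which visibly has all three properties:
\begin{equation}\label{limit}
f\longmapsto\lim_{\ep\to0+}f(A_\ep),\qquad A_\ep:=(A+\ep)(1+\ep A)^{-1}.
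\end{equation}
The operator $A_\ep$ is bounded and invertible, so $f(A_\ep)$ is given by the Riesz--Dunford calculus for \emph{every} $f$ holomorphic on a sector larger than that of $A$. Only the existence of the limit has to be proved. This follows from a scalar reproducing formula by dominated convergence, and the same step yields \eqref{formD} and \eqref{formH}. For the uniqueness of $\Psi_A$, we regard the reproducing formula for $\D_s$ as a Bochner integral in the larger space $\D_{s+2}$. This loss of index is harmless in $\D_\infty$, and it reduces the kernel estimate to one line.

Several ingredients are well known. The operators $A_\ep$ are a standard regularization (see \cite{PS} and \cite[Section 2.1]{HaaseB}), and the convergence in \eqref{limit} is familiar for functions with power decay at $0$ and $\infty$ \cite[Section 2.6]{HaaseB}. The operators $A+\ep$ are used in \cite{BGT} to remove the assumption of injectivity. Haase \cite{HaaseF} obtains the Stieltjes and Hirsch calculi from topological extensions of the sectorial calculus, which is close in spirit to our Lemma \ref{integration}. The reproducing formula is the one used in \cite{BGT}; we derive it by the classical argument for weighted Bergman spaces (cf.\ \cite[Chapter 1]{HKZ}). Other borrowings are indicated where they occur.

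Sections \ref{prelims}--\ref{secD} contain the whole proof of Theorem \ref{thmD}. Apart from elementary analysis, they use only the Riesz--Dunford calculus and the integral formula defining negative fractional powers. Theorems \ref{thmH} and \ref{thmA} are proved in Section \ref{secH}, where we also use the definition of $A^\gamma$ and some textbook facts about $H^1$ of the disc. No result of \cite{BGT} is assumed.

\section{Preliminaries}\label{prelims}

\subsection*{Notation}
Let $X\ne\{0\}$ be a complex Banach space, and $L(X)$ be the algebra of bounded operators on $X$. We write $\UD$ for the unit disc, $\C_+$ for the open right half-plane, $dS$ for area measure, and $\|\mu\|$ for the total variation of a complex Borel measure $\mu$. For $\theta\in(0,\pi]$, let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$, and let $\overline\Sigma_0=[0,\infty)$. Boundaries of sectors are oriented downwards, and powers are principal powers. It is convenient to normalize the resolvent functions:
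\[
p_\la(z):=\la r_\la(z)=\frac{\la}{\la+z}.
\]

For $\theta\in[0,\pi)$, a closed, densely defined operator $A$ belongs to $\Sect(\theta)$ if $\sigma(A)\subset\overline\Sigma_\theta$ and
\[
M_\omega(A):=\sup_{\la\in\Sigma_{\pi-\omega}}\|\la(\la+A)^{-1}\|<\infty,\qquad\theta<\omega<\pi.
\]
We put $M_A=M_{\pi/2}(A)$ and $\Sect(\pi/2-)=\bigcup_{\theta<\pi/2}\Sect(\theta)$. If $\sigma(A)\subset\overline\C_+$ and $M_A<\infty$, then $A\in\Sect(\pi/2-)$. Indeed, the Neumann series gives $\|(\tau+A)^{-1}\|\le2M_A/|\la|$ on the discs $|\tau-\la|\le|\la|/(2M_A)$, $\la\in\C_+$, and these discs cover a sector larger than $\C_+$.

\subsection*{Elementary inequalities}
If the angle between $a,b\in\C\setminus\{0\}$ is at most $\alpha<\pi$, then projection onto their bisector gives
\begin{equation}\label{angle}
|a+b|\ge\cos(\alpha/2)\,(|a|+|b|).
\end{equation}
Taking $\alpha=\pi/2+|\varphi|$ and noting that $2\cos(\alpha/2)\ge\sin\alpha=\cos\varphi$, we get
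\begin{equation}\label{half}
|\la+\rho e^{i\varphi}|\ge\tfrac12\cos\varphi\,(|\la|+\rho),\qquad\la\in\C_+,\ \rho>0,\ |\varphi|<\pi/2.
\end{equation}

\subsection*{Bounded approximations}
For the rest of this section, fix $A\in\Sect(\theta)$. For $\ep\in(0,1)$, let $A_\ep\in L(X)$ be as in \eqref{limit}. The following lemma is standard, and we include its proof.

\begin{lemma}\label{approx}
The spectrum of $A_\ep$ lies in $\overline\Sigma_\theta\setminus\{0\}$. For $\la\in\Sigma_{\pi-\theta}$, one has $(\la+A_\ep)^{-1}\to(\la+A)^{-1}$ in operator norm as $\ep\to0+$. Moreover $\sup_\ep M_\omega(A_\ep)<\infty$ for each $\omega\in(\theta,\pi)$.
\end{lemma}

\begin{proof}
Let $\la\in\Sigma_{\pi-\theta}\cup\{0\}$ and $\tau=(\la+\ep)/(1+\ep\la)$. If $\la=0$ then $\tau=\ep$. Otherwise $\tau=\ep+(1-\ep^2)(\ep+1/\la)^{-1}$, so $|\arg\tau|\le|\arg\la|$. Hence $\la+A_\ep=(1+\ep\la)(\tau+A)(1+\ep A)^{-1}$ is invertible, and
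\[
(\la+A_\ep)^{-1}=\frac{\ep}{1+\ep\la}+\frac{1-\ep^2}{(1+\ep\la)^2}\,(\tau+A)^{-1}.
\]
Since $\tau\to\la$ as $\ep\to0+$, the first two claims follow. If $\la\in\Sigma_{\pi-\omega}$ and $c=\sin(\omega/2)$, then \eqref{angle} gives
\[
\|\la(\la+A_\ep)^{-1}\|\le\frac{\ep|\la|}{|1+\ep\la|}+\frac{|\la|M_\omega(A)}{|1+\ep\la|\,|\la+\ep|}\le\frac1c+\frac{M_\omega(A)}{c^2}.\qedhere
\]
\end{proof}

\subsection*{Admissible functions}
Let $f$ be holomorphic on $\Sigma_\omega$ for some $\omega\in(\theta,\pi)$. As $\sigma(A_\ep)$ is a compact subset of $\Sigma_\omega$, the Riesz--Dunford calculus defines $f(A_\ep)$, and this operator is unchanged if $\omega$ is decreased. We call $f$ \emph{admissible} if
\[
\Lambda_A(f):=\lim_{\ep\to0+}f(A_\ep)
\]
exists in operator norm, and we put $N_A(f)=\sup_\ep\|f(A_\ep)\|$. Each map $f\mapsto f(A_\ep)$ is a unital homomorphism. Therefore \emph{the admissible functions form an algebra, $\Lambda_A$ is a unital homomorphism on it, and $N_A$ is submultiplicative}. By Lemma \ref{approx},
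\begin{equation}\label{res}
\Lambda_A(r_\la)=(\la+A)^{-1},\qquad\la\in\Sigma_{\pi-\theta}.
\end{equation}
Admissibility is also preserved by integration.

\begin{lemma}\label{integration}
Let $\mu$ be a complex Borel measure on a Borel set $\Omega\subset\C$. Let $k_w$, $w\in\Omega$, be admissible functions on a common sector $\Sigma_\omega$, with $N:=\sup_wN_A(k_w)<\infty$. Assume that $(w,z)\mapsto k_w(z)$ is continuous and bounded on $\Omega\times K$ for each compact $K\subset\Sigma_\omega$. Then $f(z):=\int_\Omega k_w(z)\,d\mu(w)$ is admissible, $N_A(f)\le N\|\mu\|$, and
\[
\Lambda_A(f)=\int_\Omega\Lambda_A(k_w)\,d\mu(w)
\]
as a Bochner integral in $L(X)$.
\end{lemma}

\begin{proof}
The function $f$ is holomorphic on $\Sigma_\omega$. The Cauchy integral over a compact contour around $\sigma(A_\ep)$ shows that $w\mapsto k_w(A_\ep)$ is continuous and, by Fubini's theorem, that $f(A_\ep)=\int_\Omega k_w(A_\ep)\,d\mu(w)$. The integrand has norm at most $N$, and it converges to $\Lambda_A(k_w)$ as $\ep\to0+$. Now apply the dominated convergence theorem.
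\end{proof}

\begin{cor}\label{stieltjes}
Let $\omega\in(\theta,\pi)$, and let $f=\int p_\la\,d\nu(\la)$ on $\Sigma_\omega$, where $\nu$ is a complex Borel measure on $\overline\Sigma_{\pi-\omega}\setminus\{0\}$. Then $f$ is admissible, $N_A(f)\le C_{A,\omega}\|\nu\|$, and
\[
\Lambda_A(f)=\int\la(\la+A)^{-1}\,d\nu(\la),\qquad\|\Lambda_A(f)\|\le M_\omega(A)\|\nu\|.
\]
\end{cor}

\begin{proof}
The resolvent bounds for $A$ and $A_\ep$ extend to $\overline\Sigma_{\pi-\omega}\setminus\{0\}$ by continuity. By Lemma \ref{approx} and \eqref{angle}, Lemma \ref{integration} applies to the functions $p_\la$.
\end{proof}

\section{The spaces $\D_s$ and their reproducing formula}\label{secF}

For $s>-1$ and $f\in\D_s$, define a measure on $\C_+$ by
\begin{equation}\label{mu}
d\mu_{f,s}(\la)=-\frac{2^s}{\pi}\,\frac{(\Re\la)^s}{\la^{s+1}}\,f'(\overline\la)\,dS(\la),\qquad\text{so that}\quad\|\mu_{f,s}\|=\frac{2^s}{\pi}\|f\|_{\D_{s,0}}.
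\end{equation}

\begin{prop}\label{reproducing}
Each $f\in\D_s$ has a limit $f(\infty)$ as $z\to\infty$ in any sector $\Sigma_\psi$ with $\psi<\pi/2$, and
\begin{equation}\label{rep}
f(z)=f(\infty)+\int_{\C_+}p_\la(z)^{s+1}\,d\mu_{f,s}(\la),\qquad z\in\C_+.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{half}, $|p_\la(\rho e^{i\varphi})|\le2/\cos\varphi$. So the integral in \eqref{rep} is a holomorphic function $J(z)$, and it tends to $0$ at infinity in $\Sigma_\psi$ by dominated convergence. It suffices to show that $J'=f'$. We have
\[
J'(z)=\frac{(s+1)2^s}{\pi}\int_{\C_+}\frac{(\Re w)^sf'(w)}{(z+\overline w)^{s+2}}\,dS(w),
\]
where the integral converges absolutely. Fix $z=x+iy$, and substitute $w=w(\zeta)=iy+x(1+\zeta)/(1-\zeta)$, $\zeta\in\UD$. Then
\[
\Re w=\frac{x(1-|\zeta|^2)}{|1-\zeta|^2},\qquad z+\overline w=\frac{2x}{1-\overline\zeta},\qquad dS(w)=\frac{4x^2\,dS(\zeta)}{|1-\zeta|^4},
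\]
and hence
\[
J'(z)=\frac{s+1}{\pi}\int_\UD\frac{f'(w(\zeta))}{(1-\zeta)^{s+2}}\,(1-|\zeta|^2)^s\,dS(\zeta).
\]
This is the mean of a holomorphic function with respect to a rotation-invariant probability measure on $\UD$. So it equals the value of that function at $0$, which is $f'(z)$.
\end{proof}

\begin{cor}\label{algebra}
Each $\D_s$ is a Banach space with continuous point evaluations, and $\D_\infty$ is an algebra.
\end{cor}

\begin{proof}
The map $f\mapsto(f(\infty),f')$ identifies $\D_s$ with the sum of $\C$ and the holomorphic functions in a weighted $L^1$-space. These form a closed subspace, by the mean value property. By \eqref{rep},
\[
|f(\rho e^{i\varphi})|\le C_s\|f\|_{\D_s}\cos^{-s-1}\varphi.
\]
So point evaluations are continuous. As in \cite{BGT}, inserting this bound into $(fg)'=f'g+fg'$ and using \eqref{norm} gives $\D_s\cdot\D_\sigma\subset\D_{s+\sigma+1}$.
\end{proof}

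We need only the following crude estimate for the kernels.

\begin{lemma}\label{kernel}
For each integer $m\ge1$, the map $\la\mapsto p_\la^m$ is continuous from $\C_+$ to $\D_{m+1}$, and $\|p_\la^m\|_{\D_{m+1}}\le2^{m+1}\pi$.
\end{lemma}

\begin{proof}
We have $p_\la^m(\infty)=0$ and, by \eqref{half},
\[
\cos^{m+1}\varphi\,\bigl|(p_\la^m)'(\rho e^{i\varphi})\bigr|\le2^{m+1}\frac{m|\la|^m}{(|\la|+\rho)^{m+1}}.
\]
The last fraction has integral $1$ over $\rho\in(0,\infty)$, which gives the bound. Continuity follows by dominated convergence.
\end{proof}

\section{The $\D$-calculus}\label{secD}

\begin{proof}[Proof of Theorem \ref{thmD}]
\emph{Existence.} Let $A\in\Sect(\pi/2-)$, $\la\in\C_+$ and $s>-1$. We claim that $p_\la^{s+1}$ is admissible, that $N_A(p_\la^{s+1})$ is bounded independently of $\la$, and that
\begin{equation}\label{power}
\Lambda_A(p_\la^{s+1})=\la^{s+1}(\la+A)^{-(s+1)},\qquad\|\Lambda_A(p_\la^{s+1})\|\le M_A^{\lceil s+1\rceil}.
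\end{equation}
For $p_\la$ itself this is Lemma \ref{approx}. By multiplicativity it remains to treat $p_\la^\delta$ with $0<\delta<1$. Put $c_\delta=\pi^{-1}\sin\pi\delta$. The identity $u^{-\delta}=c_\delta\int_0^\infty t^{-\delta}(t+u)^{-1}\,dt$, with $u=1+z/\la$, reads
\[
p_\la(z)^\delta=\int_0^\infty p_{(1+t)\la}(z)\,\frac{c_\delta\,dt}{t^\delta(1+t)},
\]
and the measure here has mass $1$. Corollary \ref{stieltjes}, with $\omega=\pi/2$, gives admissibility, both bounds, and
\[
\Lambda_A(p_\la^\delta)=c_\delta\int_0^\infty t^{-\delta}\la\,(t\la+\la+A)^{-1}\,dt.
\]
This equals $\la^\delta(\la+A)^{-\delta}$. Indeed, in the defining formula
$(\la+A)^{-\delta}=c_\delta\int_0^\infty\tau^{-\delta}(\tau+\la+A)^{-1}\,d\tau$
(see \cite[(3.52)]{ABHN}), Cauchy's theorem allows us to integrate along the ray $\tau=t\la$ instead. The claim is proved.

Now apply Lemma \ref{integration} to \eqref{rep}. It shows that every $f\in\D_s$ is admissible, and
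\[
\Lambda_A(f)=f(\infty)+\int_{\C_+}\la^{s+1}(\la+A)^{-(s+1)}\,d\mu_{f,s}(\la).
\]
With $\la=\alpha-i\beta$, the right-hand side is that of \eqref{formD}. Let $\Psi_A$ be the restriction of the homomorphism $\Lambda_A$ to $\D_\infty$. It has the required values at $r_\la$ by \eqref{res}, and it satisfies the stated estimate by \eqref{mu} and \eqref{power}.

\emph{Necessity.} Let $\Psi$ be any homomorphism as in (ii). Then $\la(\la+A)^{-1}=\Psi(p_\la)$, and $\|p_\la\|_{\D_2}\le4\pi$ for all $\la\in\C_+$ by Lemma \ref{kernel}. Hence $M_A<\infty$, and $A\in\Sect(\pi/2-)$.

\emph{Uniqueness.} For the same $\Psi$, we have $(1+A)^{-1}\Psi(1)=\Psi(r_1)=(1+A)^{-1}$, so $\Psi(1)=I$. Given $f\in\D_\infty$, choose an integer $m\ge1$ with $f\in\D_{m-1}$. By Lemma \ref{kernel}, the Bochner integral $\int p_\la^m\,d\mu_{f,m-1}(\la)$ exists in $\D_{m+1}$. Evaluating it at points and using \eqref{rep}, we see that it is $f-f(\infty)$. Since $\Psi$ is multiplicative and bounded on $\D_{m+1}$,
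\[
\Psi(f)=f(\infty)+\int_{\C_+}\bigl(\la(\la+A)^{-1}\bigr)^m\,d\mu_{f,m-1}(\la)=\Psi_A(f).\qedhere
\]
\end{proof}

\begin{rem}
Let $V=(1-A)(1+A)^{-1}$. Then $(1-A_\ep)(1+A_\ep)^{-1}=rV$, where $r=(1-\ep)/(1+\ep)$. So if $f\in\D_\infty$ is expanded as $f(z)=\sum_{n\ge0}a_n\bigl(\frac{1-z}{1+z}\bigr)^n$, then $\Psi_A(f)=\lim_{r\to1-}\sum_{n\ge0}a_nr^nV^n$ in operator norm. Thus the $\D$-calculus is Abel summation of a power series in the Cayley transform.
\end{rem}

\section{The calculus on Hardy--Sobolev algebras}\label{secH}

Throughout this section, $\psi\in(0,\pi)$ and $\gamma=\pi/(2\psi)$.

\subsection{The algebras $\HH_\psi$}

Let $f\in\HH_\psi$. The integral $\int_0^\infty|f'(te^{i\varphi})|\,dt$ is the variation of $f$ along a ray, and $z\mapsto z^{1/\gamma}$ maps rays to rays. So \eqref{norm} gives
\begin{equation}\label{HinD}
f_{1/\gamma}\in\D_0,\qquad\|f_{1/\gamma}\|_{\D_{0,0}}\le\frac\pi2\|f'\|_{H^1(\Sigma_\psi)}.
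\end{equation}
In particular $f$ has the same limit $f(\infty)$ along all rays, and
\begin{equation}\label{sup}
\sup_{\Sigma_\psi}|f-f(\infty)|\le\|f'\|_{H^1(\Sigma_\psi)}.
\end{equation}
The product rule and Fatou's lemma now show that $\HH_\psi$ is a Banach algebra. If $\psi<\omega<\pi$ and $c=\sin((\omega-\psi)/2)$, then \eqref{angle} gives
\begin{equation}\label{pH}
\|p_\la\|_{\HH_\psi}\le\frac1c+\frac2{c^2}\int_0^\infty\frac{|\la|\,dt}{(|\la|+t)^2}=\frac1c+\frac2{c^2},\qquad\la\in\overline\Sigma_{\pi-\omega}\setminus\{0\}.
\end{equation}
By \eqref{pH} and the resolvent identity, $\la\mapsto p_\la$ is continuous from $\Sigma_{\pi-\psi}$ to $\HH_\psi$.

The kernels for $\HH_\psi$ are $\kappa_\la(z):=\la/(\la+z^\gamma)$. The next lemma uses a device from the usual proof that $A^\gamma$ is sectorial (cf.\ \cite[Proposition 3.1.2]{HaaseB}).

\begin{lemma}\label{kappa}
Let $\omega\in(0,\pi)$ and $\eta\ge0$ satisfy $\gamma\omega+\eta<\pi$. For $\la\ne0$ with $|\arg\la|\le\eta$, there is a measure $\nu_\la$ on $\overline\Sigma_{\pi-\omega}\setminus\{0\}$ such that $\kappa_\la=\int p_\tau\,d\nu_\la(\tau)$ on $\Sigma_\omega$, and $\|\nu_\la\|$ is bounded independently of $\la$.
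\end{lemma}

\begin{proof}
Put $t=|\la|^{1/\gamma}$ and $h=\kappa_\la-p_t$. Let $z\in\overline\Sigma_\omega\setminus\{0\}$ and $x=|z|/t$. By \eqref{angle}, with constants independent of $\la$ and $z$,
\[
|\kappa_\la(z)|\le Cx^{-\gamma},\quad|1-\kappa_\la(z)|\le Cx^\gamma,\quad|p_t(z)|\le Cx^{-1},\quad|1-p_t(z)|\le Cx.
\]
Hence $|h(z)|\le2C\min(x,1/x)^{\min(1,\gamma)}$, so $\int_{\partial\Sigma_\omega}|h(\zeta)|\,|d\zeta|/|\zeta|$ is bounded independently of $\la$. Cauchy's formula for $h$ gives the required representation:
\begin{equation}\label{cauchy}
\kappa_\la(z)=p_t(z)+\frac1{2\pi i}\int_{\partial\Sigma_\omega}p_{-\zeta}(z)\,h(\zeta)\,\frac{d\zeta}{\zeta},\qquad z\in\Sigma_\omega.
\end{equation}
This proves the lemma.
\end{proof}

For uniqueness we transfer $\HH_\psi$ to the disc. We use the following classical facts about the Hardy space $H^1(\UD)$.
\begin{enumerate}[\rm(H1)]
\item Let $g$ be holomorphic on $\UD$. If $\int|g|\,|d\zeta|$ is bounded along a sequence of rectifiable Jordan curves in $\UD$ which eventually surround each compact subset of $\UD$, then $g\in H^1(\UD)$ \cite[Theorem 10.1]{Duren}.
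\item There is a constant $C$ such that $\int_\Gamma|g|\,|d\zeta|\le C\|g\|_{H^1(\UD)}$ for all $g\in H^1(\UD)$ and all circular arcs and segments $\Gamma\subset\UD$. This is a case of Carleson's theorem \cite[Theorem 9.3]{Duren}, since $\Gamma$ meets any disc of radius $h$ in a set of length at most $2\pi h$.
\item Polynomials are dense in $H^1(\UD)$. If $G'\in H^1(\UD)$, then $G$ extends continuously to $\overline\UD$ and is absolutely continuous on the unit circle \cite[Theorems 3.3 and 3.11]{Duren}.
\end{enumerate}
The comparison of the two Hardy classes in the next lemma goes back to Sedletskii \cite{Sed}. A similar argument for Stolz domains appears in \cite[Section 3]{BoGT}.

\begin{lemma}\label{disc}
Let $\chi=2\kappa_1-1$, which maps $\Sigma_\psi$ conformally onto $\UD$. If $f=G\circ\chi\in\HH_\psi$, then $G'\in H^1(\UD)$. The polynomials in $\kappa_1$ form a dense subalgebra of $\HH_\psi$.
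\end{lemma}

\begin{proof}
For every curve $\Gamma\subset\Sigma_\psi$, we have $\int_{\chi(\Gamma)}|G'|\,|d\zeta|=\int_\Gamma|f'|\,|dz|$. Put $L(t)=\int_{-\psi}^\psi|f'(te^{i\varphi})|\,t\,d\varphi$. By Fubini's theorem $\int_0^\infty L(t)\,dt/t<\infty$, so there are $a_n\to0$ and $b_n\to\infty$ with $L(a_n),L(b_n)\le1$. The integral of $|f'|$ over the boundary of
\[
\{z:a_n<|z|<b_n,\ |\arg z|<\psi-1/n\}
\]
is at most $\|f'\|_{H^1(\Sigma_\psi)}+2$. Hence $G'\in H^1(\UD)$, by (H1).

By (H3), there are polynomials $P_n$ with $P_n(0)=G(0)$ and $P_n'\to G'$ in $H^1(\UD)$. The map $\chi$ sends rays to circular arcs or to the real diameter. So (H2) shows that $P\circ\chi\in\HH_\psi$ for all polynomials $P$, and that $\|(f-P_n\circ\chi)'\|_{H^1(\Sigma_\psi)}\to0$. Since $f-P_n\circ\chi$ vanishes at $1$, it also tends to $0$ uniformly, by \eqref{sup}.
\end{proof}

\subsection{The $\HH$-calculus}

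\begin{proof}[Proof of Theorem \ref{thmH}]
\emph{Existence.} Let $A\in\Sect(\theta)$ and $\theta<\omega<\psi$. By Lemma \ref{kappa} with $\eta=\pi/2$ and Corollary \ref{stieltjes}, the functions $\kappa_\la$, $\la\in\C_+$, are admissible and $\sup_\la N_A(\kappa_\la)<\infty$. In the notation of \eqref{cauchy},
\[
\Lambda_A(\kappa_\la)=t(t+A)^{-1}+\frac1{2\pi i}\int_{\partial\Sigma_\omega}h(\zeta)(\zeta-A)^{-1}\,d\zeta.
\]
The right-hand side is the definition of $\kappa_\la(A)$ in the sectorial calculus. As $A^\gamma$ is the value of that calculus at $z^\gamma$, it equals $\la(\la+A^\gamma)^{-1}$ \cite[Theorem 1.3.2 f) and Sections 2.3, 3.1]{HaaseB}. In particular $A^\gamma\in\Sect(\pi/2-)$.

For $g\in\D_0$, formula \eqref{rep} gives $g(z^\gamma)=g(\infty)+\int\kappa_\la(z)\,d\mu_{g,0}(\la)$ on $\Sigma_\psi$. By Lemma \ref{integration}, this function is admissible and
\begin{equation}\label{comp}
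\Lambda_A\bigl(g(z^\gamma)\bigr)=g(\infty)+\int_{\C_+}\la(\la+A^\gamma)^{-1}\,d\mu_{g,0}(\la)=\Psi_{A^\gamma}(g).
\end{equation}
For $f\in\HH_\psi$ we may take $g=f_{1/\gamma}$, by \eqref{HinD}. So $\Lambda_A$ restricts to a bounded homomorphism $\Upsilon_A$ on $\HH_\psi$. It is given by \eqref{formH}, and it has the required values at $r_\la$ by \eqref{res}.

\emph{Necessity.} Given $\omega\in(\theta,\pi)$, apply (ii) with some $\psi\in(\theta,\omega)$. Then \eqref{pH} shows that $M_\omega(A)<\infty$.

\emph{Uniqueness.} Let $\Upsilon$ be any homomorphism on $\HH_\psi$ as in (ii). As before, $\Upsilon(1)=I$. Apply Lemma \ref{kappa} with $\la=1$, $\eta=0$ and $\psi<\omega<\min(2\psi,\pi)$. By \eqref{pH}, the representation $\kappa_1=\int p_\tau\,d\nu_1(\tau)$ is a Bochner integral in $\HH_\psi$. Hence $\Upsilon(\kappa_1)=\int\tau(\tau+A)^{-1}\,d\nu_1(\tau)$. By Lemma \ref{disc}, this operator determines $\Upsilon$.
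\end{proof}

\subsection{The $\arccot$-formula}

Recall that $\arccot z=\frac1{2i}\log\frac{z+i}{z-i}$ for $z\in\C_+$. This function lies in $\D_0$, since its derivative is $-(1+z^2)^{-1}$, and $\arccot(A^\gamma/t^\gamma)$ is defined by the $\D$-calculus. The two scalar identities below are from \cite[Section 4.7]{BGT}, where the first is inspired by \cite{Boy}. We obtain the first directly from Poisson's formula, and we follow \cite{BGT} for the second.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{disc} and (H3), $f$ is continuous on $\overline\Sigma_\psi\cup\{\infty\}$ and $f_\psi$ is locally absolutely continuous on $(0,\infty)$. Variation is lower semicontinuous under pointwise limits, so $\|f_\psi'\|_{L^1}\le\frac12\|f'\|_{H^1(\Sigma_\psi)}$. Put $q(z)=\arccot(z^\gamma)$ and $q_t(z)=q(z/t)$. For $z>0$, Poisson's formula for $f_{1/\gamma}$ at the point $z^\gamma$ reads
\[
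f(z)=\frac2\pi\int_0^\infty f_\psi(t)\,\frac{\partial}{\partial t}\arctan(t^\gamma/z^\gamma)\,dt.
\]
Integration by parts and the identity theorem give
\begin{equation}\label{poisson}
f(z)=f(\infty)-\frac2\pi\int_0^\infty f_\psi'(t)\,q_t(z)\,dt,\qquad z\in\Sigma_\psi.
\end{equation}

The function $q$ is bounded near $0$, it is $O(|z|^{-\gamma})$ at infinity, and it has logarithmic singularities at $e^{\pm i\psi}$. Its boundary values are
\[
q(\rho e^{\pm i\psi})=\frac\pi2\mathbf 1_{(0,1)}(\rho)\mp\frac i2\ell(\rho),\qquad\ell(\rho):=\log\left|\frac{1+\rho^\gamma}{1-\rho^\gamma}\right|\ge0.
\]
Insert them in Cauchy's formula. For the term $\mathbf 1_{(0,1)}$, deform the two segments to the arc of the unit circle outside $\Sigma_\psi$. The result is
\[
q=\frac1{4\pi}\int_0^\infty\bigl(p_{-\rho e^{i\psi}}+p_{-\rho e^{-i\psi}}\bigr)\,\ell(\rho)\,\frac{d\rho}\rho+\frac14\int_\psi^{2\pi-\psi}p_{-e^{i\varphi}}\,d\varphi.
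\]
Thus $q=\int p_\la\,d\nu(\la)$ for a finite \emph{positive} measure $\nu$ on $\overline\Sigma_{\pi-\psi}\setminus\{0\}$. Letting $z\to0$ along the positive axis gives $\|\nu\|=\pi/2$.

Since $q_t=\int p_{t\la}\,d\nu(\la)$, Corollary \ref{stieltjes} shows that $q_t$ is admissible, $\sup_tN_A(q_t)<\infty$, and $\|\Lambda_A(q_t)\|\le\frac\pi2M_\psi(A)$. By \eqref{comp} and scaling, $\Lambda_A(q_t)=\arccot(A^\gamma/t^\gamma)$. Applying Lemma \ref{integration} to \eqref{poisson}, we obtain the formula and the first inequality of the theorem. For the second, note that $M_\psi(A)\ge1$, because $\la(\la+A)^{-1}x\to x$ as $\la\to+\infty$ for all $x$ in the domain of $A$.
\end{proof}

\end{document}
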